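\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\noindent}

\allowdisplaybreaks

\title[The two-dimensional magnetotelluric problem]
{Uniqueness for the two-dimensional magnetotelluric inverse problem with
bounded measurable conductivity by data at remote stations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the magnetotelluric inverse problem in $E$-polarization, in which a
two-dimensional conductivity is to be found from the surface response to a
single plane wave. The classical uniqueness theorems assume piecewise
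analyticity and data on the whole surface. We prove uniqueness for an arbitrary
bounded, measurable, compactly supported anomaly lying above the basement of an
unknown layered Earth. No smallness, sign or genericity condition is imposed.
It suffices to know the impedance modulo terms which decay faster than every
power of the distance from the anomaly, or to know it on a short profile beside
the anomaly. The proof uses the algebraic tail of the field along the surface
and the monodromy of the layered Green operator in the frequency.
\end{abstract}

\maketitle

\section{Introduction}

Let $x=(y,z)\in\R^2$, where $z$ is the depth and $\{z<0\}$ is the air.
Let $N\ge1$ and $0=z_0<z_1<\dots<z_N=H$. By a {\it layered background} we mean
a function
$$
\sigma^0(z)=\left\{\begin{array}{ll}
c_0=0, & z<0,\\
c_j, & z_{j-1}<z<z_j,\quad 1\le j\le N,\\
c_{N+1}, & z>H,
\end{array}\right.
\eqno{(1.1)}
$$
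where $c_1,\dots,c_{N+1}$ are positive constants and $c_j\ne c_{j+1}$ for
all $j$. The half-plane $\{z>H\}$ is called the basement. A conductivity
$\sigma=\sigma^0+q$ is {\it admissible} if, for some $R>0$ and $0<b<H$,
$$
q\in L^\infty(\R^2;\R),\qquad \supp q\subset B:=[-R,R]\times[0,b],\qquad
\mathop{\rm ess\,inf}_{z>0}\sigma>0.
\eqno{(1.2)}
$$
The anomaly $q$ may be large, change sign, cross the layers and reach the
surface.

In $E$-polarization, the electric field along the strike direction satisfies
$$
\Delta u=s\sigma u\quad\mbox{in }\R^2,\qquad s=i\omega\mu_0,
\eqno{(1.3)}
$$
where $\omega>0$ is the frequency and $\mu_0$ is the constant magnetic
permeability. The field is excited by a vertically incident plane wave. At a
station $(y,0)$ one measures the impedance
$$
Z(y,\omega)=-s\,\frac{u(y,0)}{\p_zu(y,0)},
\eqno{(1.4)}
$$
which is the ratio of the horizontal electric and magnetic fields.

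This is the basic two-dimensional model of magnetotelluric sounding, a method
for imaging the crust and the mantle by natural variations of the geomagnetic
field (see Berdichevsky and Dmitriev \cite{BD}). The observer cannot choose the
source. Hence the data, like the unknown, depend on only two variables, and the
problem is formally determined. The question of this article is:
{\it Does the impedance determine a general two-dimensional conductivity?}

For conductivities depending on one variable, uniqueness goes back to Tikhonov
\cite{T}, Bailey \cite{Ba} and Weidelt \cite{W1}. In two dimensions, Weidelt
\cite{W2} treated analytic conductivities and Gusarov \cite{G} piecewise
analytic ones, with data on the whole surface. We quote these two results from
the account in \cite{BD}. See also Dmitriev \cite{D} on local inhomogeneous
bodies, whose exact hypotheses we have not been able to check. We know of no
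earlier uniqueness theorem for general bounded, or even general smooth,
anomalies. The multidimensional results of Assylbekov and de Hoop \cite{AH} and
of Huang, Ren and Tang \cite{HRT} use infinitely many independent sources.

For $s<0$, (1.3) is the Helmholtz equation with sound speed $\sigma^{-1/2}$,
so our problem is akin to fixed angle inverse scattering. There, a potential
is determined by two opposite plane waves (Rakesh and Salo \cite{RS}). For the
principal coefficient there are results near a constant speed (Ma,
Potenciano-Machado and Salo \cite{MPS}) and rigidity results for the Euclidean
metric (Oksanen, Rakesh and Salo \cite{ORS}). These works concern smooth media,
whereas an admissible $\sigma$ need not have rays at all.

We now make the direct problem precise. For $s\in\C\setminus(-\infty,0]$, the
normal field $E=E(z)$ is the solution of $E''=s\sigma^0E$ which decays as
$z\to\infty$ and satisfies $E(H)=1$. The total field $u$ is the solution of
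$\Delta u=s\sigma u$ such that
$$
u-E\in X:=\{v\in H^1_{loc}(\R^2);\ \nabla v\in L^2(\R^2),\
v\in L^2(\{z>0\})\}.
$$
After multiplication by $e^{-i(\arg s)/2}$, the form
$\int(\nabla v\cdot\nabla\overline{w}+s\sigma v\overline{w})\,dx$ is coercive
on $X$. Hence $u$ exists, is unique and is holomorphic in $s$. By elliptic
regularity, $u\in W^{2,p}_{loc}(\R^2)$ for all $p<\infty$, and so
$u\in C^1(\R^2)$. We shall see that $\p_zu(y,0)\ne0$ for large $|y|$.

Let $\sigma_j=\sigma_j^0+q_j$, $j=1,2$, be admissible conductivities, whose
backgrounds are not assumed to coincide. We denote their fields by $u_j$ and
their impedances by $Z_j$. Let $\Lambda\subset(0,\infty)$ be any set with an
accumulation point in $(0,\infty)$.

\head{Theorem 1.}
{\it Let $y_n\to\infty$. Suppose that for every $\omega\in\Lambda$ and every
$p\in\N$,
$$
Z_1(y_n,\omega)-Z_2(y_n,\omega)=O(y_n^{-p})\quad\mbox{as }n\to\infty.
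\eqno{(1.5)}
$$
Then $\sigma_1=\sigma_2$ almost everywhere in $\R^2$.}
\medskip

No uniformity in $\omega$ or $p$ is required. If the backgrounds agree, then
$Z_1-Z_2=O(y^{-4})$ for any two anomalies, by (3.3) below. Thus (1.5) says that
two algebraic tails coincide to all orders.

Since the field is analytic in $y$ away from the anomaly, we also obtain
uniqueness by local data.

\head{Corollary 1.}
{\it Let $I$ be a non-empty open interval contained in an unbounded component
of $\{y\in\R;\ (y,0)\notin\supp q_1\cup\supp q_2\}$. If $Z_1=Z_2$ at all points
of $I\times\Lambda$ where both are defined, then $\sigma_1=\sigma_2$ almost
everywhere in $\R^2$.}
\medskip

In particular, if the anomalies do not reach the surface, then $I$ is
arbitrary.

The main point of the proof is that one incident wave can be traded for
infinitely many. When the frequency runs along suitable closed paths, the Green
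operator of the background changes by operators of rank two. The equality of
the data survives this continuation, and so the ranges of these operators supply
new incident waves.

Several ingredients are borrowed. Finite rank differences between sheets of a
continued resolvent, and differences linear in the sheet number, are familiar
in the theory of resonances (Christiansen \cite{Ch}, Christiansen and Hislop
\cite{CH}). Reading all moments off an algebraic tail, and passing to a bounded
observation window by analyticity, is a technique used by Yamamoto \cite{Y} for
time-fractional equations. The proof of Lemma 4 combines a weighted estimate of
Agmon's type \cite{Ag} with the device in Bennewitz's proof of the
Borg--Marchenko theorem \cite{Be}. The last step is the well-known low frequency
reduction to harmonic moments (compare \cite{HRT}), followed by Calder\'on's
argument \cite{Ca}.

Section 2 contains the continuation argument, whose outcome is Proposition 1.
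Theorem 1 is proved in Section 3 and Corollary 1 in Section 4. In Section 5 we
treat purely magnetic data and list the cases which remain open.

\section{Key proposition}

Equation (1.3) is unchanged if $\sigma$ is multiplied and $s$ is divided by the
same positive constant. Whenever a single background is considered, we therefore
assume $c_{N+1}=1$, and we write $s=k^2$. We put $\C^*=\C\setminus\{0\}$. The
letters $C$ and $c$ denote positive constants which may change from line to line.

For complex $\xi,\kappa,k$ with $\kappa^2=\xi^2+k^2$, let $\psi=\psi(z;\xi)$
and $\phi=\phi(z;\xi,\kappa)$ be the solutions of
$$
f''=(\xi^2+s\sigma^0)f
\eqno{(2.1)}
$$
such that $\psi=e^{\xi z}$ for $z<0$ and $\phi=e^{\kappa(H-z)}$ for $z>H$.
The function $\psi$ is entire in $(\xi,s)$. The function $\phi$ is entire in
$(\xi,\kappa)$ and even in $\xi$. In particular the normal field
$E(z,k)=\phi(z;0,k)$ is entire in $k$, and $E(z,0)=1$. The Wronskian is
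$$
W(\xi,\kappa):=\psi'\phi-\psi\phi'=\xi\phi(0)-\phi'(0)=\psi'(H)+\kappa\psi(H).
$$
For $0\le z\le H$ we have
\begin{align*}
\psi(z)&=e^{\xi z}+s\int_0^z\frac{\sinh\xi(z-t)}{\xi}\,\sigma^0(t)\psi(t)\,dt,\\
\phi(z)&=e^{\kappa(H-z)}+s\int_z^H\frac{\sinh\kappa(t-z)}{\kappa}
\,(\sigma^0(t)-1)\phi(t)\,dt.
\end{align*}
By Gronwall's inequality, for $s$ in a bounded set and $0\le z\le H$,
$$
|\psi(z;\xi)|\le Ce^{|\re\xi|z},\qquad \xi\in\C.
\eqno{(2.2)}
$$
In the same way, as $|\kappa|\to\infty$ with $\re\kappa\ge0$,
$$
\phi=e^{\kappa(H-z)}(1+O(\kappa^{-1})),\qquad
\phi'=-\kappa e^{\kappa(H-z)}(1+O(\kappa^{-1})).
\eqno{(2.3)}
$$

If $\re\kappa>0$, then
$$
-\phi'(0)\overline{\phi(0)}
=\int_0^\infty\left(|\phi'|^2+(\xi^2+s\sigma^0)|\phi|^2\right)dz.
$$
Consequently, with this choice of $\kappa$,
$$
\phi(0)\ne0,\qquad\phi'(0)\ne0,\qquad W\ne0
\eqno{(2.4)}
$$
in each of two cases: $\xi=0$ and $s\notin(-\infty,0]$; or $|\arg\xi|\le\pi/8$,
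$s\ne0$ and $0\le\arg s\le\pi/2$. Indeed, in both cases $1,\xi,\xi^2,s$ lie in a
sector of opening less than $\pi$.

Let $s\ne0$, $0\le\arg s\le\pi/2$ and $F\in L^2(B)$. The solution $v\in X$ of
$(-\Delta+s\sigma^0)v=F$ has the Fourier transform in $y$
$$
\widehat v(\xi,z)=\int_0^b
\frac{\psi(z_<;|\xi|)\,\phi(z_>;\xi,\kappa)}{W(|\xi|,\kappa)}\,
\widehat F(\xi,z')\,dz',\qquad\xi\in\R,
\eqno{(2.5)}
$$
where $z_<=\min\{z,z'\}$, $z_>=\max\{z,z'\}$ and $\re\kappa>0$. For $k>0$ we
define a compact operator on $L^2(B)$ by $G(k)F=v|_B$.

In the rest of this section, $\sigma_1$ and $\sigma_2$ have the same background
and satisfy (1.2) with the same $B$. For $k>0$, the operator $1+sG(k)q_j$ is
invertible by the uniqueness for the direct problem and the Fredholm
alternative. We set
$$
T_j=q_j(1+sG(k)q_j)^{-1},\qquad\mbox{so that}\qquad T_jE=q_ju_j.
$$
With the bilinear pairing $\langle f,g\rangle=\int_Bfg\,dx$, we define
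$$
h_\xi^\pm(x)=\psi(z;\xi)e^{\pm i\xi y},\qquad
J_\xi F=\frac12\left(\langle h_\xi^-,F\rangle h_\xi^+
+\langle h_\xi^+,F\rangle h_\xi^-\right).
$$
Thus $J_\xi$ has the kernel $\psi(z;\xi)\psi(z';\xi)\cos\xi(y-y')$.

Suppose that $u_1=u_2$ outside $B$. The functions $h_\eta^\pm$ solve
$\Delta h=s\sigma^0h$, and
$(-\Delta+s\sigma^0)(u_1-u_2)=-s(T_1-T_2)E$. Hence Green's formula gives
$$
\langle h_\eta^\pm,(T_1-T_2)E\rangle=0,\qquad\eta\in\C.
\eqno{(2.6)}
$$
The key proposition says that $E$ can be replaced here by a whole family of
incident waves.

\head{Proposition 1.}
{\it Suppose that $u_1=u_2$ in $\R^2\setminus B$ for all $k>0$. Then, for all
$k>0$ outside a countable set $\Sigma$,
$$
\langle h_\eta^+,(T_1-T_2)J_\xi T_1E\rangle=0
\qquad\mbox{for all }\xi,\eta\in\C.
\eqno{(2.7)}
$$}

The proof requires three lemmas. We begin with an explicit formula for $W$.
Put $\ell_j=z_j-z_{j-1}$ and $\kappa_j^2=\xi^2+sc_j$, with $\kappa_0=\xi$ and
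$\kappa_{N+1}=\kappa$. In the $j$-th layer a solution of (2.1) is a combination
of $e^{\pm\kappa_jz}$. At $z=z_j$, the component with sign $\ep$ contributes to
the component with sign $\ep'$ in the next layer with the factor
$(\kappa_{j+1}+\ep\ep'\kappa_j)/(2\kappa_{j+1})$. Therefore, if
$\kappa_1\cdots\kappa_N\ne0$,
$$
W=\frac{1}{2^N\kappa_1\cdots\kappa_N}\sum_{\ep\in\{\pm1\}^N}\
\prod_{j=0}^N(\kappa_{j+1}+\ep_j\ep_{j+1}\kappa_j)\,
\exp\Big(\sum_{j=1}^N\ep_j\kappa_j\ell_j\Big),
\eqno{(2.8)}
$$
where $\ep_0=\ep_{N+1}=1$. For large $|\xi|$ we write
$W_\pm(\xi)=W(\xi,\pm\xi\sqrt{1+s/\xi^2})$.

\head{Lemma 1.}
{\it
(i) For fixed $k\in\C^*$ and real $\xi$ with $|\xi|$ large,
$$
|W_+(\xi)W_-(\xi)|\ge c|\xi|^{-4}e^{2H|\xi|}.
$$
(ii) For every $k_0\in\C^*$ there are a disc $U\subset\C^*$ centred at $k_0$ and
two sequences of rectangles $D_n^\pm$, each exhausting $\C$, such that
$W_\pm(\xi)\ne0$ for $\xi\in\p D_n^\pm$ and $k\in U$.}

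\head{Proof.}
In (2.8) we choose $\kappa_j=\xi\sqrt{1+sc_j/\xi^2}$ for $1\le j\le N$. Passing
from $W_+$ to $W_-$ amounts to taking $\ep_{N+1}=-1$ and changing the overall
sign. The $j$-th factor of the product is $2\xi(1+O(\xi^{-2}))$ if
$\ep_j=\ep_{j+1}$. If the sign changes, this factor is multiplied by
$s(c_{j+1}-c_j)/(4\xi^2)$. We claim that, as $|\xi|\to\infty$, locally uniformly
in $k\in\C^*$,
$$
W_+=2\xi e^{\xi H}\left(1+\Theta+o(1+|\Theta|)\right),\qquad
W_-=-\frac{s}{2\xi}\left(Q(\xi)+o(e^{H|\re\xi|})\right),
\eqno{(2.9)}
$$
where
$$
\Theta=\frac{\varrho(k)e^{-2\xi H}}{\xi^4},\quad
\varrho(k)=\frac{s^2c_1(1-c_N)}{16}\ne0,\quad
Q(\xi)=\sum_{j=0}^N(c_{j+1}-c_j)e^{(2z_j-H)\xi}.
$$
Indeed, in $W_-$ the sequences with one change of sign give $Q$, and the others
have at least three changes. In $W_+$ the displayed terms come from
$\ep=\pm(1,\dots,1)$. Every other term is $2\xi$ times a quantity bounded by
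$$
C|\xi|^{-4}|e^{(2\theta-1)H\xi}|
=C|\xi|^{-4\theta}\,|e^{\xi H}|^{\theta}\,|\xi^{-4}e^{-\xi H}|^{1-\theta}
$$
for some $0<\theta<1$. This proves (2.9). The extreme coefficients $c_1$ and
$1-c_N$ of $Q$ do not vanish, and so (i) follows.

We turn to (ii). Let $D_n^+$ have the vertical sides $\re\xi=\pm n$, and
horizontal sides $\im\xi=\pm n+O(1)$ on which
$\varrho(k_0)e^{-2iH\im\xi}>0$. On the part of $\p D_n^+$ where
$|\re\xi|\le\sqrt n$, we have $\re\Theta\ge0$ for $k$ near $k_0$ and large $n$.
On the remaining part, $|\Theta|$ tends uniformly to $0$ or to $\infty$. Hence
$|1+\Theta|\ge c(1+|\Theta|)$ on $\p D_n^+$, and $W_+\ne0$ there for large $n$.

Next, $|Q(\xi)|\ge ce^{H|\re\xi|}$ holds for large $|\re\xi|$. It therefore holds
on any fixed horizontal line without zeros of $Q$. By Dirichlet's approximation
theorem, there are arbitrarily large $t$ for which all $e^{i(2z_j-H)t}$ are as
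close to $1$ as we wish. The same bound, with $c/2$ in place of $c$, then holds
on the translates of this line by $\pm it$. These lines give the horizontal
sides of $D_n^-$, and (2.9) completes the proof.
$\blacksquare$
\medskip

We parametrize the conic $\kappa^2=\xi^2+k^2$ by
$$
\xi=\frac k2\Big(\tau-\frac1\tau\Big),\qquad
\kappa=\frac k2\Big(\tau+\frac1\tau\Big),\qquad\tau\in\C^*,
\eqno{(2.10)}
$$
so that $d\xi=\kappa\,d\tau/\tau$. Since $\psi(H)=1+O(k)$ and
$\psi'(H)=\xi+O(k^2)$ as $k\to0$, the function
$$
P(\tau,k):=W(\xi,\kappa)/k
$$
is holomorphic in $\C^*\times\C$, and $P(\tau,0)=\tau\ne0$. Together with (2.9),
this shows that $P$ does not vanish identically when either variable is fixed.

\head{Lemma 2.}
{\it Every irreducible component $\mathcal C$ of the curve
$\{P=0\}\subset\C^*\times\C$ contains a point with $\tau=1$. At each such point
$\p_\tau P\ne0$.}

\head{Proof.}
At $\tau=1$ we have $\xi=0$, $\p_\tau\xi=k$ and $\p_\tau\kappa=0$. Since $\phi$
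is even in $\xi$, it follows that $\p_\tau P=\phi(0)$. If $P=0$ there, then
$\phi'(0)=0$, and hence $\phi(0)\ne0$. This proves the second assertion.

The ratios $\nu_j=\kappa_j/k$ depend only on $\tau$, and
$\nu_j^2=(\tau-1/\tau)^2/4+c_j$. Let $\Omega$ be the set of $\tau\in\C^*$ with
$\nu_1\cdots\nu_N\ne0$. It omits finitely many points and contains $1$. By
(2.8), locally in $\Omega$,
$$
P(\tau,k)=\sum_{\ep\in\{\pm1\}^N}A_\ep(\tau)
\exp\Big(k\sum_{j=1}^N\ep_j\nu_j(\tau)\ell_j\Big).
$$
No $A_\ep$ vanishes, because $\nu_{j+1}^2-\nu_j^2=c_{j+1}-c_j\ne0$.

We claim that for every compact $K\subset\Omega$ there is $\delta>0$ with the
following property:
$$
\begin{array}{l}
\mbox{if $(\tau',k')\in\mathcal C$, $\tau'\in K$ and
$|\tau-\tau'|\le\delta/(1+|k'|)$,}\\
\mbox{then $(\tau,k)\in\mathcal C$ for some $k$ with $|k-k'|\le1$.}
\end{array}
\eqno{(2.11)}
$$
Suppose that (2.11) fails with $\delta=1/n$ at points
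$(\tau_n,k_n)\in\mathcal C$. We may assume that $\tau_n\to\tau_\infty\in K$.
The functions
$$
P_n(t,p)=\exp\Big(-\sum_{j=1}^N\ell_j|\re(k_n\nu_j(\tau_n))|\Big)\,
P\Big(\tau_n+\frac{t}{1+|k_n|},\,k_n+p\Big)
$$
are holomorphic and uniformly bounded for $|t|<\delta_0$, $|p|<2$, with some
$\delta_0>0$. Along a subsequence they converge locally uniformly to a function
$P_\infty$, and the limits
$$
\theta_{j,\pm1}=\lim_{n\to\infty}
\exp\big(\pm k_n\nu_j(\tau_n)\ell_j-\ell_j|\re(k_n\nu_j(\tau_n))|\big)
$$
exist. For each $j$, at least one of $\theta_{j,\pm1}$ has modulus one, and
$$
P_\infty(0,p)=\sum_\ep A_\ep(\tau_\infty)\prod_{j=1}^N\theta_{j,\ep_j}\,
\exp\Big(p\sum_{j=1}^N\ep_j\nu_j(\tau_\infty)\ell_j\Big).
$$
The $\ep$ with a non-zero coefficient form a non-empty product set. Choose
$\gamma\in\C$ with $\re(\gamma\nu_j(\tau_\infty))\ne0$ for $1\le j\le N$. Exactly
one $\ep$ in this product set maximizes
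$\re(\gamma\sum_j\ep_j\nu_j(\tau_\infty)\ell_j)$. Its exponent occurs only once,
and so $P_\infty(0,\cdot)\not\equiv0$.

Hence there are $\delta_1>0$ and $0<\rho<1$ such that $P_n\ne0$ for
$|t|\le\delta_1$, $|p|=\rho$ and large $n$. In the coordinates $(t,p)$, the part
of $\mathcal C$ in $\{|t|<\delta_1,\,|p|<\rho\}$ is then a non-empty analytic
curve which projects properly to the disc $\{|t|<\delta_1\}$. Such a projection
is onto. This is a contradiction when $1/n<\delta_1$, and (2.11) is proved.

Since $\tau$ is not constant on $\mathcal C$, there is $(\tau',k')\in\mathcal C$
with $\tau'\in\Omega$. Let $K\subset\Omega$ be a path of finite length from
$\tau'$ to $1$. By (2.11) we can advance along $K$ while staying on
$\mathcal C$, the $n$-th step having length $\delta/(|k'|+n)$. The sum of these
lengths diverges, so we reach $\tau=1$ after finitely many steps.
$\blacksquare$
\medskip

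Let $\Sigma$ be the set of $k\in\C^*$ for which $P(\cdot,k)$ has a multiple zero
or vanishes at one of the points $1,i,-i$. By Lemma 2, $\p_\tau P$ does not
vanish identically on any component. Hence $\{P=\p_\tau P=0\}$ is discrete, and
$\Sigma$ is countable.

\head{Lemma 3.}
{\it Let $k_0>0$, $k_0\notin\Sigma$ and $P(\tau_0,k_0)=0$. Let $\xi_0$ be given
by (2.10). Then there is $\gamma_0\in\C^*$ with the following property. For every
$n\in\N$, the family $G(k)$ can be continued analytically, through compact
operators, along a closed path in $\C^*$ based at $k_0$, and the resulting value
at $k_0$ is $G(k_0)+n\gamma_0J_{\xi_0}$.}

\head{Proof.}
{\bf First Step: continuation along paths avoiding $\Sigma$.}
Let $\mathcal K(\tau,k)$ be the Hilbert--Schmidt operator on $L^2(B)$ with the
kernel
$$
\frac{\kappa}{\pi\tau}\,
\frac{\psi(z_<;\xi)\,\phi(z_>;\xi,\kappa)}{W(\xi,\kappa)}\,\cos\xi(y-y').
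$$
It is holomorphic in $\C^*\times\C^*$ off the curve $\{P=0\}$. On the ray
$\tau=t/k$, $t\to+\infty$, both $\xi$ and $\kappa$ equal $t/2+O(1/t)$. By (2.2)
and (2.3), the kernel is bounded there by $Ct^{-1}e^{-t|z-z'|/2}$. Hence
$\|\mathcal K\|=O(t^{-2})$, locally uniformly in $k\in\C^*$, and (2.5) reads
$$
G(k)=\int_1^\infty\mathcal K(\tau,k)\,d\tau,\qquad k>0.
$$

By a {\it contour} for $k$ we mean a piecewise smooth path in $\C^*$ which
starts at $1$, avoids the zeros of $P(\cdot,k)$ and ends along the above ray.
The integral of $\mathcal K$ over a contour defines a germ, holomorphic in $k$,
of compact operators.

Let $U$ be a disc as in Lemma 1 (ii). For large $n$, the curves $\p D_n^+$ and
$\p D_n^-$ lift by (2.10) to Jordan curves near $\tau=\infty$ and $\tau=0$
respectively. They bound annuli $\mathcal A_n(k)$ which depend continuously on
$k\in U$, exhaust $\C^*$, and have no zero of $P(\cdot,k)$ on their boundaries.
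Given a contour, take $n$ so large that outside $\mathcal A_n$ the contour
coincides with the ray, and this part of the ray is free of zeros for all
$k\in U$.

Now let $k$ move along a path in $U\setminus\Sigma$. The finitely many zeros in
$\mathcal A_n(k)$ move continuously. They meet neither each other, nor the point
$1$, nor the boundary. We can therefore deform the contour continuously inside
$\mathcal A_n(k)$, and this continues the germ. By covering a path with finitely
many such discs, we see that $G$ continues along every path in
$\C^*\setminus\Sigma$ from $k_0$, and that each branch is an integral over a
contour.

\smallskip\noindent
{\bf Second Step: a logarithmic branch point.}
Let $\mathcal C$ be the component containing $(\tau_0,k_0)$. By Lemma 2 it
contains a point $(1,k_*)$, near which it is a graph $\tau=\tau_*(k)$. Here
$k_*\ne0$, and $\tau_*-1$ has a zero of some finite order $n_0\ge1$ at $k_*$.
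Let $U$ be a disc as in Lemma 1 (ii), centred at $k_*$, on which $\tau_*$ is
defined.

The regular part of $\mathcal C$ is a connected Riemann surface. The points of
$\mathcal C$ with $k\in\Sigma$ form a countable set which contains all singular
points. Thus there is a path in $\mathcal C$, avoiding this set, from
$(\tau_0,k_0)$ to a point $(\tau_*(k_1),k_1)$ with $k_1\in U$. We continue $G$
along the projection of this path to the $k$-plane, and we fix an annulus
$\mathcal A_n$ for the resulting contour as in the First Step.

The discriminant of the finitely many zeros in $\mathcal A_n(k)$ is holomorphic
in $U$ and does not vanish outside $\Sigma$. Hence these zeros are simple and
different from $1$ in a small punctured disc $U'$ about $k_*$. We prolong our
path along the graph of $\tau_*$, still avoiding $\Sigma$, until $k$ lies in
$U'$. Only the zeros in $\mathcal A_n(k)$ matter for the deformation, so the
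branch continues along every path in $U'$.

Choose a path $\Gamma_*$ from $1$ to infinity which agrees with the ray outside
$\mathcal A_n$ and meets no zero of $P(\cdot,k_*)$ after its initial point.
Choose also a circle $\{|\tau|=\rho\}\subset\mathcal A_n$ without zeros of
$P(\cdot,k_*)$. By the residue theorem, our branch is, near a point of $U'$ close
to $k_*$, the sum of three terms:
\begin{itemize}
\item[(a)] the integral of $\mathcal K$ over $\Gamma_*$;
\item[(b)] an integer multiple of the integral of $\mathcal K$ over the circle;
\item[(c)] $2\pi i$ times an integer combination of the residues of
$\mathcal K$ at the zeros in $\mathcal A_n(k)$.
\end{itemize}
The term (b) is holomorphic at $k_*$. One turn around $k_*$ permutes the zeros
in $\mathcal A_n(k)$. If $n_1$ is the order of this permutation, then (c) is
unchanged after $n_1$ turns. Let $\mathcal R(k)$ be the residue of $\mathcal K$
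at $\tau_*(k)$. It is holomorphic at $k_*$, and
$\mathcal K-\mathcal R(k)/(\tau-\tau_*(k))$ is holomorphic near $(1,k_*)$.
Therefore (a) equals
$$
-\mathcal R(k)\log(1-\tau_*(k))
$$
plus a function holomorphic at $k_*$. Thus every $n_1$ turns around $k_*$ add
$-2\pi in_0n_1\mathcal R(k)$ to the branch.

After any multiple of $n_1$ turns, we return to $k_0$ along the reversed path.
Analytic continuation is linear. The original branch returns to $G(k_0)$, and
$\mathcal R$ becomes the residue of $\mathcal K(\cdot,k_0)$ at the simple zero
$\tau_0$. At this zero $\phi$ is a non-zero multiple of $\psi$, and
$\kappa\ne0$ because $\tau_0\ne\pm i$. Hence the residue is a non-zero multiple
of $J_{\xi_0}$.
$\blacksquare$

\head{Proof of Proposition 1.}
Fix $\eta\in\C$ and $k_0>0$ with $k_0\notin\Sigma$. Let $f(\xi)$ denote the
left-hand side of (2.7) for $k=k_0$.

\smallskip\noindent
{\bf First Step: $f$ vanishes at the zeros of $W$.}
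Let $\xi_0$ and $\gamma_0$ be as in Lemma 3. For a compact operator $S$ on
$L^2(B)$, we put
$$
\Phi(S,k)=\big\langle h_\eta^+,\big(q_1(1+k^2Sq_1)^{-1}
-q_2(1+k^2Sq_2)^{-1}\big)E\big\rangle
$$
whenever the inverses exist. By (2.6), $\Phi(G(k),k)=0$ for $k>0$. Recall that
$h_\eta^+$ and $E$ are entire in $k$. By the analytic Fredholm theorem, the
inverses are meromorphic along any continuation of $G$, and so the identity
persists. Lemma 3 now shows that the function
$$
\gamma\longmapsto\Phi(G(k_0)+\gamma J_{\xi_0},k_0)
$$
vanishes at each point $\gamma=n\gamma_0$, $n\in\N$, at which the inverses exist.
Since $J_{\xi_0}$ has finite rank and the inverses exist at $\gamma=0$, they
exist for all but finitely many $\gamma$, and the function is rational.
Consequently it is zero. Differentiation at $\gamma=0$ yields
$$
\langle h_\eta^+,T_1J_{\xi_0}T_1E\rangle
=\langle h_\eta^+,T_2J_{\xi_0}T_2E\rangle.
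$$
By (2.6) we have $J_{\xi_0}T_2E=J_{\xi_0}T_1E$. Hence $f(\xi_0)=0$.

\smallskip\noindent
{\bf Second Step: interpolation.}
For $k=k_0$, the function
$$
\Pi(\xi)=W(\xi,\kappa)W(\xi,-\kappa)
=\psi'(H;\xi)^2-(\xi^2+k_0^2)\psi(H;\xi)^2
$$
is entire of exponential type. Its zeros are simple. Indeed, at a zero we have
$\kappa\ne0$ because $k_0\notin\Sigma$, so $\xi$ is a local coordinate on the
conic. Only one of the two factors vanishes, since
$(\psi(H),\psi'(H))\ne(0,0)$, and this factor has a simple zero. By the First
Step, $g=f/\Pi$ is entire.

By (2.2),
$$
|f(\xi)|\le Ce^{2b|\re\xi|+2R|\im\xi|}.
$$
Lindel\"of's theorem states that an entire quotient of two entire functions of
exponential type is of exponential type (\cite{K}, Chapter III). Thus $g$ is of
exponential type. Moreover Lemma 1 (i) gives
$$
|g(\xi)|\le C(1+|\xi|)^4e^{-2(H-b)|\xi|},\qquad\xi\in\R.
$$
Since $b<H$, the Fourier transform of $g|_\R$ is real analytic. It also has
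compact support, by the Paley--Wiener theorem. Hence $g=0$, and so $f=0$.
$\blacksquare$

\section{Proof of Theorem 1}

We use the unique continuation property: an $H^2_{loc}$ solution of
$\Delta v=Vv$, with $V$ bounded, in a connected open set is zero if it vanishes
on a non-empty open subset (\cite{H}, Theorem 17.2.6).

\head{First Step: the tail of the field along the surface.}
We first consider one admissible conductivity. Let $s\ne0$ with
$0\le\arg s\le\pi/2$, and let $\re\kappa>0$. We put $v=u-E$, $F=-squ$ and
$$
m(\xi)=-\frac{\phi'(0;\xi,\kappa)}{\phi(0;\xi,\kappa)},\qquad
a(\xi)=\int_BF(x)e^{-i\xi y}\,
\frac{\phi(z;\xi,\kappa)}{\phi(0;\xi,\kappa)}\,dx.
$$
By (2.4), these functions are holomorphic near $0$ and near the sectors
$|\arg(\pm\xi)|\le\pi/8$, and $m$ is even. Since $(-\Delta+s\sigma^0)v=F$,
formula (2.5) gives
$$
\widehat v(\xi,z)=\frac{a(\xi)}{m(\xi)+|\xi|}\,e^{|\xi|z},\qquad z\le0.
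\eqno{(3.1)}
$$

By (2.3), in the sectors we have $|a(\xi)|\le Ce^{R|\im\xi|}$, and
$m(\xi)=\xi+O(1)$ for $|\arg\xi|\le\pi/8$. Moreover $m(\xi)+\xi\ne0$ there, by
(2.4). We invert the Fourier transform for $z<0$, rotate the two half-lines, and
let $z\to0$. For $y>R$ and $l=0,1$, this gives
$$
\p_z^lv(y,0)=\frac1{2\pi}\sum_\pm\int_0^{e^{\pm i\pi/8}\infty}
e^{\pm i\xi y}\,\frac{\xi^l\,a(\pm\xi)}{m(\xi)+\xi}\,d\xi.
\eqno{(3.2)}
$$

For a power series $g=\sum g_n\xi^n$, we define the formal series
$$
\mathcal S[g]=\frac1{2\pi}\sum_{n=0}^\infty n!\,i^{n+1}g_n\,y^{-n-1}.
$$
Let $g^\pm(\xi)$ be the factors multiplying $e^{\pm i\xi y}$ in (3.2). By
Watson's lemma, (3.2) has the asymptotic expansion
$\mathcal S[g^+(\xi)-g^-(-\xi)]$ as $y\to\infty$. Thus
$v(y,0)\sim\mathcal S[\beta]$ and $\p_zv(y,0)\sim\mathcal S[-m\beta]$, where
$$
\beta(\xi)=\frac{-2\xi\,a(\xi)}{m(\xi)^2-\xi^2}.
$$
Write $m(\xi)=m_0+m_2\xi^2+\cdots$. Since $E'(0)=-m_0E(0)$, we obtain
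$$
u(y,0)-E(0)\sim\mathcal S[\beta],\qquad
r(y):=(\p_zu+m_0u)(y,0)\sim\mathcal S[(m_0-m)\beta].
\eqno{(3.3)}
$$
In particular $r=O(y^{-4})$, $\p_zu(y,0)\to E'(0)\ne0$ and $Z\to s/m_0$ as
$y\to\infty$.

Differentiating (2.1) with respect to $\xi^2$ and integrating against $\phi$,
we find
$$
m_2=E(0)^{-2}\int_0^\infty E^2\,dz.
$$
This is holomorphic in $s\in\C\setminus(-\infty,0]$ and positive for $s>0$.
Hence its zeros are isolated.

\head{Second Step: the fields agree outside the anomalies.}
Assume (1.5). Letting $n\to\infty$, we see that the two backgrounds have the
same $m_0=-E'(0)/E(0)$ for $\omega\in\Lambda$, and hence for all $s>0$. By
Tikhonov's theorem \cite{T}, they coincide. In our case this is elementary.
With $k_1=\sqrt{sc_1}$ and $\widetilde m=-E'(z_1)/E(z_1)$, we have
$$
\frac{m_0-k_1}{m_0+k_1}=e^{-2k_1z_1}\,\frac{\widetilde m-k_1}{\widetilde m+k_1},
$$
while $m_0/\sqrt s\to\sqrt{c_1}$ and
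$\widetilde m/\sqrt s\to\sqrt{c_2}\ne\sqrt{c_1}$ as $s\to\infty$. Thus $m_0$
determines $c_1$, then $z_1$, then $\widetilde m$. We repeat this until the
left-hand side vanishes identically, which happens exactly in the basement.

We may now take one rectangle $B$ for both anomalies. Fix $\omega\in\Lambda$
with $m_2\ne0$. Let $a^{(j)}$, $\beta^{(j)}$ and $r_j$ be the functions of the
First Step for $\sigma_j$. On $z=0$ we have
$$
u_1\p_zu_2-u_2\p_zu_1=r_2(u_1-u_2)-u_2(r_1-r_2).
\eqno{(3.4)}
$$
By (1.5), the left-hand side is $O(y_n^{-p})$ at $y=y_n$ for every $p$.

Suppose that $\beta^{(1)}-\beta^{(2)}$ vanishes at $\xi=0$ to a finite order
$l$. By (3.3), $r_2(u_1-u_2)=O(y^{-l-5})$. On the other hand, since $m_2\ne0$,
the function $y^{l+3}u_2(r_1-r_2)$ has a non-zero limit. This contradicts (3.4).
Hence $a^{(1)}=a^{(2)}$ near $0$, and therefore on $\R$. By (3.1), $u_1=u_2$ in
$\{z<0\}$.

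The frequencies $\omega\in\Lambda$ with $m_2\ne0$ still have an accumulation
point in $(0,\infty)$. By holomorphy in $s$, and by unique continuation in the
connected set $\R^2\setminus B$, we conclude that
$$
u_1=u_2\quad\mbox{in }\R^2\setminus B\quad\mbox{for all }k>0.
\eqno{(3.5)}
$$

\head{Third Step: no anomaly is invisible.}
Proposition 1 gives no information if $J_\xi T_1E=0$ for all $\xi$ and $k$.
The next lemma deals with this case.

\head{Lemma 4.}
{\it Let $\sigma=\sigma^0+q$ be admissible. If $u=E$ in $\R^2\setminus B$ for
all $k>0$, then $q=0$.}

\head{Proof of Lemma 4.}
Let $D=(-R-1,R+1)\times(0,H)$, and let $\|\cdot\|$ be the norm of $L^2(D)$.

\smallskip\noindent
{\it (a) Extension of all one-dimensional solutions.}
The operator $\mathcal L=-\sigma^{-1}\Delta$ with the domain
$H^2(D)\cap H^1_0(D)$ is self-adjoint and positive in $L^2(D,\sigma dx)$, and it
has compact resolvent. The functions in $H^2(\R^2)$ which vanish outside $B$ form
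a closed subspace $Y$ of this domain. For a solution $f=f(z)$ of
$f''=s\sigma^0f$, and for $-s$ outside the spectrum of $\mathcal L$, we set
$$
\mathcal Uf=f-s(\mathcal L+s)^{-1}(qf/\sigma).
$$
Then $\Delta\,\mathcal Uf=s\sigma\,\mathcal Uf$ in $D$.

By assumption, $\mathcal UE=u$ and $\mathcal UE-E\in Y$ for $k>0$. The latter
property extends by analyticity to all complex $k$ for which $\mathcal U$ is
defined. For $k\ne0$ the solutions $E(\cdot,k)$ and $E(\cdot,-k)$ are linearly
independent, so $\mathcal Uf-f\in Y$ for every solution $f$. In particular,
$\mathcal Uf$ and $f$ have the same Cauchy data on $\p D$.

Let $f_1,f_2$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $z=0$.
The meromorphic functions $s\mapsto\mathcal Uf_j$ are entire. Indeed, the leading
Laurent coefficient at a pole would belong to $Y$ and solve
$\Delta v=s\sigma v$, so it would vanish by unique continuation.
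Self-adjointness gives
$$
\|\mathcal Uf_j\|\le Ce^{C|k|}(1+|\im s|^{-1}).
$$
The function $\|\mathcal Uf_j\|^{1/2}$ is subharmonic in $s$, and
$|\im s|^{-1/2}$ is locally integrable. Averaging over unit discs, we obtain
$$
\|\mathcal Uf_j\|\le Ce^{C|k|},\qquad k\in\C,\quad j=1,2.
\eqno{(3.6)}
$$

Put $\lambda(z)=\int_0^z\sqrt{\sigma^0(t)}\,dt$ and $L=\lambda(H)$. In each layer,
$f$ is a combination of $e^{\pm k\lambda(z)}$, and the factors at the interfaces
do not depend on $k$. Hence, for $\re k\ge1$ and $0\le z\le H$,
$$
|E|+|E'/k|\le C|e^{k(L-\lambda)}|,\qquad
|f_1|+|f_1'/k|\le C|e^{k\lambda}|.
\eqno{(3.7)}
$$
For the same reason, with $W_0=f_1'E-f_1E'=-E'(0)$,
$$
\mbox{$e^{-kL}E(0)$ and $e^{-kL}W_0/k$ have positive limits as $\re k\to\infty$,}
\eqno{(3.8)}
$$
uniformly in $\im k$.

\smallskip\noindent
{\it (b) A substitute for the travel time.}
We construct a Lipschitz function $d:\overline D\to[0,L]$ such that
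$$
|\nabla d|^2\le\sigma\ \mbox{ a.e.},\qquad d|_{z=0}=0,\qquad d|_{z=H}=L.
\eqno{(3.9)}
$$
For $k>0$ we have $u=E>0$ on $\p D$. Thus $u>0$ on $\overline D$ by the strong
maximum principle. The function $d_k=-k^{-1}\log(u/E(0))$ satisfies
$|\nabla d_k|^2=\sigma+k^{-1}\Delta d_k$. For real
$\chi\in C^\infty(\overline D)$, it follows that
$$
\int_D\chi^2|\nabla d_k|^2dx=\int_D\sigma\chi^2dx
-\frac2k\int_D\chi\nabla\chi\cdot\nabla d_k\,dx
+\frac1k\int_{\p D}\chi^2\p_\nu d_k\,dS.
$$
The normal derivative $\p_\nu d_k$ vanishes on the vertical sides. On the
horizontal sides its modulus is $|E'|/(kE)$, which is bounded as $k\to\infty$.
Taking $\chi=1$, we see that $\|\nabla d_k\|$ is bounded. Moreover $d_k=0$ on
$z=0$, and $d_k=k^{-1}\log E(0)\to L$ on $z=H$.

Let $d$ be a weak limit of $d_k$ in $H^1(D)$ along a sequence $k\to\infty$. It
has the required boundary values, and
$\int_D\chi^2|\nabla d|^2dx\le\int_D\sigma\chi^2dx$ for all $\chi$ by lower
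semicontinuity. After truncation to $[0,L]$, it satisfies (3.9).

\smallskip\noindent
{\it (c) A weighted estimate.}
Let $\re k\ge1$, $\gamma=\pm(\re k-1)$ and $v=\mathcal Uf$. We set
$$
\mathcal I=\int_D(|\nabla v|^2+|k|^2\sigma|v|^2)e^{2\gamma d}dx.
$$
We multiply $\Delta v=k^2\sigma v$ by $\overline k\,\overline v\,e^{2\gamma d}$,
integrate, and take real parts. By (3.9),
$2|k||v||\nabla d||\nabla v|\le|\nabla v|^2+|k|^2\sigma|v|^2$. Hence
$$
(\re k)\,\mathcal I\le|\gamma|\,\mathcal I
+|k|\int_{\p D}|v\,\p_\nu v|\,e^{2\gamma d}dS.
$$
We take the upper sign with $f=e^{-kL}E$, and the lower sign with $f=f_1$. By
(3.7) and (3.9), the last term is at most $C|k|^2$ in both cases. Therefore
$$
\|e^{k(d-L)}\,\mathcal UE\|+\|e^{-kd}\,\mathcal Uf_1\|\le C,\qquad\re k\ge1.
\eqno{(3.10)}
$$

\smallskip\noindent
{\it (d) Conclusion.}
Put $\zeta(x)=\lambda^{-1}(d(x))\in[0,H]$. The solutions $f$ form a
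two-dimensional space, so there are unique $\alpha_0,\alpha_1\in L^2(D)$,
depending on $s$, such that
$$
\mathcal Uf=\alpha_0\,f(\zeta)+\alpha_1\,f'(\zeta)
\quad\mbox{for every solution }f.
\eqno{(3.11)}
$$
We first compute them in the basis $f_1,f_2$, whose Wronskian is one. By (3.6),
they are even entire functions of $k$ of exponential type, with values in
$L^2(D)$. In the basis $E,f_1$ we find
$$
\alpha_0=\frac{f_1'(\zeta)\,\mathcal UE-E'(\zeta)\,\mathcal Uf_1}{W_0},\qquad
\alpha_1=\frac{E(\zeta)\,\mathcal Uf_1-f_1(\zeta)\,\mathcal UE}{W_0}.
$$
By (3.7), (3.8) and (3.10), there is $K_0>0$ such that $\|\alpha_0\|\le C$ and
$\|\alpha_1\|\le C/|k|$ for $\re k\ge K_0$. By evenness, the same bounds hold for
$\re k\le-K_0$. The Phragm\'en--Lindel\"of principle bounds both functions in
the remaining strip. By Liouville's theorem, $\alpha_0$ is independent of $k$
and $\alpha_1=0$.

For $s=0$ we have $\mathcal U1=1$ and $\mathcal Uz=z$. Then (3.11) gives
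$\alpha_0=1$ and $\zeta(x)=z$. Hence $u=E$ in $D$ for all $k>0$. Comparing the
two equations, we get $qE=0$, and so $q=0$.
$\blacksquare$

\head{Fourth Step: the low frequency limit.}
For $\xi\in\R$ and $k>0$ we set
$$
M(\xi,k)=\langle h_\xi^+,T_1E\rangle
=\int_Bq_1u_1\,\psi(z;\xi)e^{i\xi y}dx.
$$
Since $q_1u_1$ and $\psi$ are real,
$J_\xi T_1E=\re(\overline M\,h_\xi^+)$.

Suppose first that $M\equiv0$. From $\overline{M(\xi,k)}=M(-\xi,k)=0$ we get
$$
\int_Bq_1u_1\,\psi(z;\pm\xi)e^{-i\xi y}dx=0.
$$
For $\xi\ne0$, the functions $\psi(\cdot\,;\pm\xi)$ span the solutions of (2.1).
Thus $a^{(1)}=0$ for every $k>0$. By (3.1), unique continuation and (3.5), we
have $u_1=u_2=E$ outside $B$. Lemma 4 gives $q_1=q_2=0$.

Suppose next that $M\not\equiv0$. Then there is an interval $I_0\subset\R$ such
that, for each $\xi\in I_0$, the real analytic function $M(\xi,\cdot)$ on
$(0,\infty)$ is not identically zero. Fix $\xi\in I_0$. We can choose
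$k_n\downarrow0$ with $k_n\notin\Sigma$ and $M(\xi,k_n)\ne0$, such that
$M(\xi,k_n)/|M(\xi,k_n)|$ converges to a number $\theta$ of modulus one.

Let $v\in X$ solve $(-\Delta+k^2\sigma^0)v=F\in L^2(B)$ with $k>0$. Then
\begin{align*}
\int_B|v|^2dx&\le2b\,\|v\|_{L^2(\{z>0\})}\|\p_zv\|_{L^2(\{z>0\})}\\
&\le\frac Ck\int_{\R^2}(|\nabla v|^2+k^2\sigma^0|v|^2)\,dx
=\frac Ck\int_BF\,\overline v\,dx.
\end{align*}
Hence the operator norm of $k^2G(k)$ is $O(k)$, and $T_j\to q_j$ in operator norm
as $k\downarrow0$. With $w=z+iy$, we also have $E\to1$ and
$h_\eta^+\to e^{\eta w}$ uniformly on $B$.

By (3.5), both (2.6) and Proposition 1 apply. We divide (2.7) by
$|M(\xi,k_n)|$ and let $n\to\infty$ in (2.6) and (2.7). For all $\eta\in\C$, we
obtain
$$
\int_B(q_1-q_2)e^{\eta w}dx=0,\qquad
\int_B(q_1-q_2)e^{\eta w}
\left(\overline\theta e^{\xi w}+\theta e^{\xi\overline w}\right)dx=0.
$$
The first identity, with $\eta+\xi$ in place of $\eta$, removes one term of the
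second. Therefore
$$
\int_B(q_1-q_2)\,e^{\eta w+\xi\overline w}dx=0
$$
for all $\eta\in\C$ and $\xi\in I_0$, and then for all $(\eta,\xi)\in\C^2$ by
analyticity. Every complex linear form in $(y,z)$ can be written as
$\eta w+\xi\overline w$. Hence the Fourier transform of $q_1-q_2$ vanishes, and
Theorem 1 is proved.
$\blacksquare$

\section{Proof of Corollary 1}

Let $I_\infty$ be the unbounded component containing $I$. After the reflection
$y\mapsto-y$ if necessary, it contains all large $y$. Fix $\omega\in\Lambda$. We
show that $u_j(\cdot,0)$ and $\p_zu_j(\cdot,0)$ are real analytic on $I_\infty$.

Let $y_*\in I_\infty$. Choose $\delta>0$ such that $F=-sq_ju_j$ vanishes on
$\{|y-y_*|<\delta,\ z<\delta\}$. We split $F$ into three parts, supported
respectively in
$$
\{z\ge\delta\},\qquad\{y\le y_*-\delta\},\qquad\{y\ge y_*+\delta\},
$$
and apply (3.1) to each of them. For the first part, (2.3) gives
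$|a(\xi)|\le Ce^{-\delta|\xi|}$ on $\R$, so its contribution is holomorphic for
$|\im y|<\delta$. For the second part, (3.2) holds for all $y>y_*-\delta$, and
the integrals converge uniformly for complex $y$ near $y_*$. The third part is
the mirror image of the second. This proves the analyticity.

Since $\p_zu_j(y,0)$ has a non-zero limit as $y\to\infty$, its zeros in
$I_\infty$ are isolated. Thus the analytic function $u_1\p_zu_2-u_2\p_zu_1$ of
$y$ vanishes on $I$, and hence on $I_\infty$. It follows that
$Z_1(y,\omega)=Z_2(y,\omega)$ for all large $y$. In particular (1.5) holds, and
Theorem 1 yields $\sigma_1=\sigma_2$.
$\blacksquare$

\section{Concluding remarks}

{\bf 5.1.}
In magnetovariational sounding one measures only the magnetic field, that is, the
tipper $-\p_yu/\p_zu$ on the surface. It vanishes for every layered medium, so we
assume here that $\sigma_1^0=\sigma_2^0$. Then Theorem 1 and Corollary 1 remain
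true with the tipper in place of $Z$.

Indeed, by (3.2) the expansions in the First Step of Section 3 can be
differentiated in $y$. We replace (3.4) by
$$
\p_yu_1\,\p_zu_2-\p_yu_2\,\p_zu_1
=\p_y(u_1-u_2)\,\p_zu_2-\p_yu_2\,\p_z(u_1-u_2).
$$
If $\beta^{(1)}-\beta^{(2)}$ vanishes at $0$ to a finite order $l$, then the
first term on the right has the exact order $y^{-l-2}$, and the second is
$O(y^{-l-4})$. This is impossible if the tippers agree to all orders along
$y_n$. Hence (3.5) holds, and the rest of both proofs is unchanged.

\medskip
{\bf 5.2.}
The insulating air is used twice, through the factor $|\xi|$ in (2.5). It
produces the algebraic tail (3.3). It also makes $\xi=0$ an endpoint of the
integral for $G$, which produces the logarithmic branch points in Lemma 3. The
interface at the depth $H$ supplies enough zeros of $W$ for the interpolation in
Proposition 1.

\medskip
{\bf 5.3.}
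Our proof needs an interface of the background below the anomaly, although its
contrast may be arbitrarily small and its depth arbitrarily large. It does not
cover the following cases:
\begin{itemize}
\item anomalies which reach the basement, and anomalies in an exactly
homogeneous half-plane;
\item different backgrounds for $y\to\infty$ and $y\to-\infty$;
\item $H$-polarization and the three-dimensional Maxwell system, where the low
frequency limit is not linear in the anomaly.
\end{itemize}

\medskip
{\bf 5.4.}
The result is qualitative. The proof uses analytic continuation in both the
frequency and the position of the station, and it gives no stability estimate.

\end{document}
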